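# Outcome statistics of balanced homodyne detections through ideal multi-mode detectors: optimal error bounds for a finite local oscillator

Claude

*Autonomous unpublished manuscript*

## Abstract

The probability distribution of the filtered output of a balanced homodyne detector is examined for a finite local oscillator. We treat two ideal photodetectors, one measuring Glauber's photon number operator and the other the power operator. These models have so far been compared through expectation values and stationary noise spectra. We first show that, for an optical signal, their cumulants differ only by signal-independent vacuum terms up to an order comparable to the ratio of the optical frequency to the detection bandwidth. We then bound the distance between either output and an ideal quadrature measurement. The bounds have explicit constants, depend on the signal only through second moments, and require neither Gaussianity nor stationarity. Let $n_{\rm LO}$ be the number of local-oscillator photons in the measurement. For signals of bounded mean photon number and frequency, the worst-case error is of order $n_{\rm LO}^{-1}$ in trace distance at a fixed resolution, $n_{\rm LO}^{-1/2}$ in Wasserstein distance, and $n_{\rm LO}^{-3/8}$ for threshold-crossing probabilities. All three exponents are optimal.

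## 1. Introduction

Quantum fluctuations of light limit the interferometers which now observe gravitational waves [1]. Many proposals to reduce this noise assume that a chosen quadrature of the output field can be measured [2], and the balanced homodyne detection is the readout intended for this purpose [3]. A photodetector, however, responds to an operator quadratic in the field. The quadrature emerges only when the local oscillator (LO) is infinitely strong. To apply quantum measurement theory [4] to this readout, one must specify the quadratic operator and determine how far its statistics are from the ideal ones.

Two operators have long been used in wideband photodetection, Glauber's photon number and the optical power [5–7]. Nakamura [8] compared them in the balanced homodyne detection. He found that they give the same expectation value, and that both noise spectral densities are the conventional one [2] plus terms due to the vacuum fluctuations of the LO. He concluded that the two models cannot be distinguished within his analysis, and later studied the DC readout in the same framework [9].

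These results concern first and second moments. A gravitational-wave search, on the other hand, asks for the probability that a filtered output crosses a threshold. Braunstein [10] showed that such probabilities can be far from ideal even when the LO contains many more photons than the signal, and Tyc and Sanders [11] derived single-mode correction terms. Kiukas and Lahti [12] proved weak convergence to the quadrature distribution. Shojaee et al. [13] extended it to broadband calorimeters.

The strongest general estimates known to us are those of Knill et al. [14]. They consider finitely many modes and detectors which measure a weighted sum of photon numbers. With noise added to the outcome, they show that the joint state of the outcome and the unmeasured systems has fidelity $1-O(n_{\rm LO}^{-1})$ with the ideal one. This gives an error $O(n_{\rm LO}^{-1/2})$ in probabilities, with a coefficient that deteriorates as the added noise is removed. Their setting does not include the two operators of Ref. [8], which have unbounded weights and, for the power, create photon pairs.

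In this paper, we extend the comparison of Ref. [8] to the whole distribution of a filtered output. We obtain two results.

1. For optical signals, the cumulants in the two models differ only by signal-independent vacuum terms, up to an order of about $10^{10}$ for gravitational-wave detectors [Eq. (3.9)].
2. In both models, the excess variance found in Ref. [8] and the variance of the conjugate quadrature control the entire distribution [Eqs. (5.6), (5.15), and (5.19)].

For the worst signal of bounded mean photon number and frequency, the second result and matching lower bounds give

$$
D_\sigma\asymp n_{\rm LO}^{-1},\qquad W\asymp n_{\rm LO}^{-1/2},\qquad \Delta\asymp n_{\rm LO}^{-3/8}. \tag{1.1}
$$

Here $D_\sigma$ is the trace distance at a fixed resolution $\sigma$, including unmeasured systems. The quantity $W$ is the Wasserstein distance, and $\Delta$ is the largest error in a threshold-crossing probability. Our bounds also cover the detectors of Ref. [14]. The first rate is the square of the one implied by their fidelity bound, and the other two require no added noise.

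Section 2 fixes the notation. Section 3 introduces the filtered output and compares the cumulants in the two models. Section 4 defines the distances in Eq. (1.1), and Sec. 5 derives the upper and lower bounds. Section 6 contains a summary and discussion. Operator domains and some norm estimates are treated in the appendices.

## 2. Preliminary

### 2.1 Basic notation

We measure electric fields in units of $\sqrt{2\pi\hbar/{\cal A}c}$, where ${\cal A}$ is the cross section of the beam. Then $E_a=E_a^{(+)}+E_a^{(-)}$, where $E_a^{(-)}=E_a^{(+)\dagger}$ and

$$
E_a^{(+)}(t)=\int_0^\infty\frac{d\omega}{2\pi}\sqrt\omega\,a(\omega)e^{-i\omega t},\qquad [a(\omega),a^\dagger(\omega')]=2\pi\delta(\omega-\omega'). \tag{2.1}
$$

Mode functions have the inner product $\langle v,w\rangle=\int_0^\infty v^*w\,d\omega/2\pi$. We write $a(v)=\int_0^\infty v^*a\,d\omega/2\pi$ and define the quadratures

$$
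\Phi_a(v):=\frac{a(v)+a^\dagger(v)}{\sqrt2},\qquad [\Phi_a(v),\Phi_a(w)]=i\,{\rm Im}\langle v,w\rangle . \tag{2.2}
$$

### 2.2 Number and power operators

Apart from calibration constants, the two candidates for the directly measured operator are $N_a=E_a^{(-)}E_a^{(+)}$ and $P_a=E_a^2/2$. A balanced beam splitter sends $(E_b\pm E_l)/\sqrt2$ to two photodetectors, where $E_b$ is the signal and $E_l$ is the LO. The differences of the two outputs are

$$
s_N(t)=E_b^{(-)}E_l^{(+)}+E_l^{(-)}E_b^{(+)},\qquad s_P(t)=E_bE_l . \tag{2.3}
$$

We describe a coherent LO with photon flux $|\gamma|^2$ and homodyne angle $\theta$ by the shift $E_l^{(+)}\to E_l^{(+)}+\sqrt{\omega_0}|\gamma|e^{i\theta-i\omega_0t}$. After the shift, the total state is

$$
\Psi=\psi\otimes|0\rangle_l . \tag{2.4}
$$

The unit vector $\psi$ describes the signal together with an arbitrary auxiliary system, such as the mirrors. Mixed signal states are therefore included.

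## 3. Filtered Homodyne Outputs of Multi-mode Detectors

### 3.1 Signal operators

Let $f(t)$ be a real Schwartz function with $\max|f|=1$, for example a matched filter. We assume that $\tilde f(\omega)=\int f(t)e^{i\omega t}dt$ vanishes for $|\omega|>\Omega$, where $2\Omega<\omega_0$. We define

$$
\tau:=\int f^2dt,\qquad n_{\rm LO}:=|\gamma|^2\tau,\qquad \delta:=(2n_{\rm LO})^{-1/2},\qquad S_{N,P}:=\frac{\delta}{\omega_0}\int f\,s_{N,P}\,dt . \tag{3.1}
$$

Substitution of Eq. (2.1) gives, in both models and without approximation,

$$
S=X+B,\qquad X=\Phi_b(u),\qquad u(\omega)=e^{i\theta}\sqrt{\frac{\omega}{\omega_0\tau}}\,\tilde f(\omega-\omega_0), \tag{3.2}
$$

where $\|u\|=1$. The operator $X$ is the ideal quadrature. The coupling to the vacuum fluctuations of the LO is

$$
B=\iint\frac{d\omega\,d\omega'}{(2\pi)^2}\Big[K(\omega,\omega')\,b^\dagger(\omega)l(\omega')+L(\omega,\omega')\,b^\dagger(\omega)l^\dagger(\omega')\Big]+{\rm h.c.}, \tag{3.3}
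$$

$$
K=\frac{\delta}{\omega_0}\sqrt{\omega\omega'}\,\tilde f(\omega-\omega'),\qquad L_N=0,\qquad L_P=\frac{\delta}{\omega_0}\sqrt{\omega\omega'}\,\tilde f(\omega+\omega'). \tag{3.4}
$$

We regard $K$ and $L$ as operators on mode functions and introduce the real-linear map $Av:=i(Kv-Lv^*)$. The canonical commutation relations give $i[B,\Phi_b(v)]=\Phi_l(Av)$ and $i[B,\Phi_l(v)]=\Phi_b(Av)$. For the conjugate quadrature $\Pi:=\Phi_b(iu)$, it follows that

$$
[X,\Pi]=i,\qquad [B,X]=-iY,\qquad [S,\Pi]=i(1+Z), \tag{3.5}
$$

where $Y:=\Phi_l(Au)$ and $Z:=-\Phi_l(A(iu))$ act only on the LO.

Our upper bounds do not use the special forms (3.2) and (3.4). They hold for any unit vector $u$, any self-adjoint $K$, and any symmetric square-integrable kernel $L$, provided that $u$ and $Au$ lie in the domain of $K$. In particular, a finite diagonal matrix $K$ with $L=0$ gives the detectors of Refs. [13, 14]. The only condition on the signal is $\langle b^\dagger(1+K^2)b\rangle<\infty$, where $b^\dagger Mb$ denotes the second quantization of $M$.

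The bounds involve three numbers:

$$
\epsilon:=\|B\Psi\|,\qquad p:=\max\{1,\sqrt{{\rm Var}\,\Pi}\},\qquad \lambda\ge\max\{\|L\|,\|Au\|,\|A(iu)\|,\|KAu\|^{1/2}\}. \tag{3.6}
$$

The positive number $\lambda$ is independent of the state. It is essentially the change of $S$ caused by one photon. For the two models, we may take

$$
\lambda=\delta\,(1+3\Omega/\omega_0). \tag{3.7}
$$

Indeed, convolution with $\tilde f$ has norm $\max|f|=1$, and each application of $K$ widens the frequency support by at most $\Omega$. Furthermore, $L_P$ involves only frequencies below $\Omega$, so that $L_Pu^*=0$ and $\|L_P\|\le\delta\Omega/\omega_0$.

### 3.2 Expectation value and variance

The vector $B\Psi$ contains exactly one LO photon and is orthogonal to $\Psi$ and $X\Psi$. Therefore

$$
\langle S\rangle=\langle X\rangle,\qquad {\rm Var}\,S={\rm Var}\,X+\epsilon^2 . \tag{3.8}
$$

This is the filtered form of the result of Ref. [8] for a balanced beam splitter; see also Ref. [13]. The number $\epsilon$ is also Ozawa's root-mean-square error [4] of this measurement of $X$.

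If the signal has no photons below $\Omega$, then $\epsilon^2=\langle b^\dagger K^2b\rangle+\|L\|_{\rm HS}^2$, where $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. For light near $\omega_0$, the first term is approximately $n_b/2n_{\rm LO}$, where $n_b$ is the signal photon flux integrated against $f^2$. The numerical estimate in Ref. [8] cuts off the field frequency in this term at the sampling frequency. Since the filter restricts only the difference $\omega-\omega'$ in $K$, we keep the optical frequencies.

### 3.3 Higher cumulants in the two models

In this subsection only, we assume that the signal has finite moments of photon number and energy, and has no photons below a frequency $\omega_c$ with $2\Omega\le\omega_c\le\omega_0-\Omega$. We put $J:=\lfloor\omega_c/2\Omega\rfloor$.

We divide the modes at $\omega_c/2$ and write $S=S_>+B_<+B_\times$. Here $S_>$ acts on the upper modes and is common to both models. The term $B_<$ acts on the lower modes and contains all of $L$. The term $B_\times$ moves one photon across $\omega_c/2$, so it annihilates any state with no photon within $\Omega$ of that frequency.

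One application of $S$ can shift a photon by at most $\Omega$, create photons below $\Omega$ or above $\omega_c$, or destroy photons. Hence all photons in $S^j\Psi$ lie in $[0,j\Omega]\cup[\omega_c-j\Omega,\infty)$. It follows that $B_\times S^j\Psi=0$ for $j<J$, and by induction

$$
S^j\Psi=(S_>+B_<)^j\Psi\qquad(j\le J).
$$

The state $\Psi$ is a product of an upper state and the lower vacuum. Taking inner products, we see that the moments of $S$ up to order $2J$ are those of a sum of two independent variables.

In Glauber's model, $B_<$ annihilates the lower vacuum. In the power model, the same argument shows that $B_<$ has the vacuum moments of the full operator $B$ up to order $2J$. The cumulants $\kappa_j$ therefore satisfy

$$
\boxed{\;\kappa_j(S_P)=\kappa_j(S_N)+\kappa_j^{\rm vac},\qquad 1\le j\le 2\lfloor\omega_c/2\Omega\rfloor .\;} \tag{3.9}
$$

Here $\kappa_j^{\rm vac}$ is the vacuum cumulant of $B$ in the power model. It equals $(\delta/\omega_0)^j$ times a number depending only on $f$, and it vanishes for odd $j$ by the symmetry $l\to-l$. Vacuum distributions of such smeared energy fluxes were studied in Ref. [15]. For $j=2$,

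$$
\kappa_2^{\rm vac}=\|L_P\|_{\rm HS}^2=\frac{\delta^2}{24\pi^2\omega_0^2}\int_0^\Omega\omega^3|\tilde f(\omega)|^2d\omega ,
$$

which is the cubic term in the spectrum of Ref. [8].

## 4. Distances between Outcome Distributions

Moments alone do not give error bars on probabilities. To compare the distributions themselves, we put $F(x):={\rm Prob}(S\le x)-{\rm Prob}(X\le x)$ and define

$$
W:=\int|F(x)|\,dx,\qquad \Delta:=\sup_x|F(x)| . \tag{4.1}
$$

These are the Wasserstein distance of order one and the Kolmogorov distance. Wasserstein distances were advocated as measurement errors in Ref. [16]. Integration by parts gives

$$
|\langle g(S)-g(X)\rangle|\le\min\Big\{W\sup|g'|,\ \Delta\int|g'|\,dx\Big\}. \tag{4.2}
$$

Next, suppose that Gaussian electronic noise with density $g_\sigma$ and standard deviation $\sigma$ is added to the outcome. The trace distance between the actual and ideal joint states of the outcome and the auxiliary system is

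$$
D_\sigma:=\frac12\int dy\,\Big\|{\rm Tr}_{b,l}\big\{[g_\sigma(y-S)-g_\sigma(y-X)]\,|\Psi\rangle\langle\Psi|\big\}\Big\|_{\rm tr}. \tag{4.3}
$$

It bounds the error in the probability of any event, including events observed after feedback on the auxiliary system.

We estimate these distances through resolvents, as is done for spectral distributions of random matrices [17]. For $z=x+i\sigma$, let

$$
R:=(S-z)^{-1},\qquad R_0:=(X-z)^{-1},\qquad C(z):=\langle R-R_0\rangle . \tag{4.4}
$$

Let $F_\sigma$ be the convolution of $F$ with the Lorentzian $\sigma/[\pi(x^2+\sigma^2)]$. Direct differentiation gives $\pi\,\partial_\sigma F_\sigma(x)={\rm Re}\,C(x+i\sigma)$, and $F_\sigma\to0$ as $\sigma\to\infty$. Integrating this relation, by parts on $[\sigma_0,\sigma_1]$, we obtain

$$
\pi|F_{\sigma_0}(x)|\le\int_{\sigma_1}^\infty|C|\,d\sigma+\sigma_1|C(x+i\sigma_1)|+\int_{\sigma_0}^{\sigma_1}\sigma|C'|\,d\sigma \tag{4.5}
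$$

for any $0<\sigma_0<\sigma_1$.

## 5. Estimation of Measurement Errors

For a function of $z$ at fixed $\sigma$, we denote by $\|\cdot\|_1$ and $\|\cdot\|_2$ its $L^1$ and $L^2$ norms in $x$. For any vector $\xi$, the spectral theorem gives

$$
\|R^j\xi\|_2,\ \|R_0^j\xi\|_2\le\sqrt\pi\,\sigma^{1/2-j}\|\xi\|,\qquad \|R_0^2\xi\|_2=\sqrt{\pi/2}\;\sigma^{-3/2}\|\xi\| . \tag{5.1}
$$

The same relations hold for the adjoints. We also use

$$
R=R_0-RBR_0,\qquad BR_0^j=R_0^jB+ijR_0^{j+1}Y, \tag{5.2}
$$

where the second identity follows from Eq. (3.5). Appendix A justifies the operator identities of this section.

### 5.1 Trace distance at a finite resolution

From Eq. (5.2),

$$
BR_0\Psi=R_0B\Psi+iR_0^2Y\Psi . \tag{5.3}
$$

This vector contains exactly one LO photon. When we iterate the resolvent identity, the term of first order in $B$ therefore disappears from the partial trace:

$$
{\cal C}(z):={\rm Tr}_{b,l}\big\{(R-R_0)|\Psi\rangle\langle\Psi|\big\}={\rm Tr}_{b,l}\,|RBR_0\Psi\rangle\langle BR_0^\dagger\Psi| . \tag{5.4}
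$$

The trace norm of the right-hand side is at most $\sigma^{-1}\|BR_0\Psi\|\,\|BR_0^\dagger\Psi\|$. Using Eqs. (5.1) and (5.3) with $\|Y\Psi\|\le\lambda/\sqrt2$, we obtain

$$
\|C\|_1\le\int dx\,\|{\cal C}(x\pm i\sigma)\|_{\rm tr}\le\frac{\pi}{\sigma^2}\Big(\epsilon+\frac{\lambda}{2\sigma}\Big)^2 . \tag{5.5}
$$

Cauchy's formula on a strip expresses the Gaussian through resolvents:

$$
g_\sigma(y-S)=\frac1{2\pi i}\sum_\pm\pm\int dx\;g_\sigma(y-x\mp i\sigma)\,R(x\pm i\sigma).
$$

The same formula holds for $X$. Since $\int|g_\sigma(y\pm i\sigma)|dy=\sqrt e$, Eq. (5.5) yields

$$
\boxed{\;D_\sigma\le\frac{\sqrt e}{2}\Big(\frac{\epsilon}{\sigma}+\frac{\lambda}{2\sigma^2}\Big)^2 .\;} \tag{5.6}
$$

Both $\epsilon$ and $\lambda$ are proportional to $\delta$, so that $D_\sigma=O(n_{\rm LO}^{-1})$. The fidelity ${\cal F}$ obeys $1-\sqrt{\cal F}\le D_\sigma\le\sqrt{1-{\cal F}}$ [18]. Thus Eq. (5.6) implies the fidelity rate of Ref. [14], whereas that rate implies only $D_\sigma=O(n_{\rm LO}^{-1/2})$.

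### 5.2 Commutator with the conjugate quadrature

Equation (5.5) gives no information for $\sigma\ll\sqrt\lambda$. To reach finer scales, we use the conjugate quadrature to show that the distribution of $S$ is nearly smooth. The use of a conjugate operator to control a spectral measure is familiar from Mourre's method [19].

In Secs. 5.2–5.4, we rescale

$$
(S,X,B)\to p\,(S,X,B),\qquad \Pi\to(\Pi-\langle\Pi\rangle)/p,\qquad Y\to p^2Y,\qquad Z\to Z .
$$

This preserves Eq. (3.5) and $\Delta$, and it multiplies $W$ by $p$. We put

$$
\alpha:=p\epsilon,\qquad r:=p^2\lambda,\qquad q:=\alpha+r . \tag{5.7}
$$

Equation (5.5) then holds with $(\epsilon,\lambda)$ replaced by $(\alpha,r)$. Since $p\ge1$, the estimates in Appendix B give

$$
\|\Pi\Psi\|\le1,\quad\|B\Psi\|=\alpha,\quad\|Y\Psi\|\le\frac r{\sqrt2},\quad\|Y^2\Psi\|\le r^2,\quad\|BY\Psi\|\le3q^2, \tag{5.8}
$$

$$
\|Ze^{-ikS}\Psi\|\le e^{2qk}\big(\sqrt2\,r+\tfrac12r^2k^2\big)\qquad(k\ge0). \tag{5.9}
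$$

We insert Eq. (5.9) into $R=i\int_0^\infty e^{ikz}e^{-ikS}dk$. For $\sigma\ge4q$, the triangle inequality and Plancherel's theorem give, respectively,

$$
\|ZR\Psi\|\le\frac{3r}{\sigma}+\frac{8r^2}{\sigma^3},\qquad \|ZR\Psi\|_2\le\sqrt{\frac\pi\sigma}\Big(2r+\frac{4r^2}{\sigma^2}\Big). \tag{5.10}
$$

Equation (3.5) implies $[\Pi,R]=iR(1+Z)R$ and $[\Pi,R_0]=iR_0^2$. Since $C'=\langle R^2-R_0^2\rangle$, we have for $\sigma\ge4q$

$$
C'=-iG-\langle RZR\rangle,\qquad G:=\langle\Pi\Psi,(R-R_0)\Psi\rangle-\langle(R-R_0)^\dagger\Psi,\Pi\Psi\rangle . \tag{5.11}
$$

### 5.3 Wasserstein distance

We integrate Eq. (4.5) over $x$ and let $\sigma_0\to0$. By Fatou's lemma,

$$
\pi W\le\int_{\sigma_1}^\infty\|C\|_1d\sigma+\sigma_1\|C\|_1\big|_{\sigma_1}+\int_0^{\sigma_1}\sigma\|C'\|_1d\sigma . \tag{5.12}
$$

Equation (5.5) gives $\|C\|_1\le\pi q^2/\sigma^2$ for $\sigma\ge1$, and Eq. (5.1) gives $\|C'\|_1\le2\pi/\sigma$ for all $\sigma$. If $q\ge1$, the choice $\sigma_1=q$ yields $W\le4q$.

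Now let $q<1$ and $\sigma_1=1$. The first two terms in Eq. (5.12) contribute at most $2q^2\le 2q$ to $W$. The range $\sigma\le4q$ in the last term contributes at most $8q$. In the remaining range we use Eq. (5.11). By Eqs. (5.1) and (5.10), the term $\langle RZR\rangle$ contributes at most

$$
2r+\int_{4q}^\infty\frac{4r^2}{\sigma^2}\,d\sigma\le3q .
$$

To estimate $G$, we apply Eq. (5.2) twice:

$$
(R-R_0)\Psi=-iR_0^3Y\Psi-R\big(R_0B\Psi-iR_0^3BY\Psi+3R_0^4Y^2\Psi\big). \tag{5.13}
$$

The first term contains one LO photon and is orthogonal to $\Pi\Psi$. The Schwarz inequality with Eqs. (5.1) and (5.8) then gives

$$
\|G\|_1\le2\pi\Big(\frac q\sigma+\frac{6q^2}{\sigma^4}\Big)\qquad(\sigma\le1). \tag{5.14}
$$

Hence the range $\sqrt q\le\sigma\le1$ contributes at most $8q$.

At $\sigma=\sqrt q$, Eq. (5.14) gives $\|G\|_1\le14\pi$. Equation (5.1) also gives $\|G'\|_1\le4\pi/\sigma$. Integrating the latter bound downward from $\sqrt q$, we find

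$$
\|G\|_1\le14\pi+4\pi\ln(\sqrt q/\sigma)\qquad(\sigma\le\sqrt q).
$$

This range contributes at most $7q+q$.

The contributions sum to at most $(2+8+3+8+8)q=29q$. In the original units,

$$
\boxed{\;W\le29\,(\epsilon+p\lambda).\;} \tag{5.15}
$$

Thus Ozawa's error bounds the Wasserstein error of this measurement, up to a one-photon term. That term cannot be dropped. For a vacuum signal in Glauber's model, $\epsilon=0$, while $\langle S^4\rangle-\langle X^4\rangle=\|Y\Psi\|^2>0$.

### 5.4 Threshold-crossing probabilities

We first assume $r\le1/256$ and $\alpha\le1/32$. We take $\sigma_1=1$ and $\sigma_0=r^{3/4}+4\alpha$, so that $4q\le\sigma_0<1$.

The probability density $\rho$ of $X$ satisfies $\int|\rho'|dx\le2\|\Pi\Psi\|\le2$, and hence $\rho\le1$. Consequently $F(x+y)\ge F(x)-y$ for $y\ge0$. The Lorentzian of width $\sigma_0$ has weight $2/3$ on $[-\sqrt3\sigma_0,\sqrt3\sigma_0]$, so that

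$$
F_{\sigma_0}(x+\sqrt3\sigma_0)\ge\tfrac23\big(F(x)-\sqrt3\sigma_0\big)-\tfrac13\Delta .
$$

Together with the reflected argument for $-F$, this gives the Esseen-type smoothing inequality

$$
\Delta\le3\sup_x|F_{\sigma_0}(x)|+2\sqrt3\,\sigma_0 . \tag{5.16}
$$

The bound $\rho\le1$, combined with Eqs. (4.2) and (5.3), also gives

$$
\|R_0\Psi\|\le\sqrt{\frac\pi\sigma},\qquad\|R\Psi\|\le\sqrt{\frac\pi\sigma}+\frac{\sqrt{2\Delta}}\sigma,\qquad\|BR_0\Psi\|\le\frac\alpha\sigma+\frac r{\sigma^{3/2}} . \tag{5.17}
$$

In the last inequality we used $\|R_0^2Y\Psi\|=\|R_0^2\Psi\|\,\|Y\Psi\|$. We now estimate the terms of Eq. (4.5), uniformly in $x$.

First, Eqs. (5.4) and (5.17) give $|C|\le q^2/\sigma^3$ for $\sigma\ge1$. The first two terms are therefore at most $3q^2/2\le3\alpha^2+3r^2$.

Second, we have two bounds on $G$:

$$
|G|\le\frac2\sigma\Big(\frac\alpha\sigma+\frac r{\sigma^{3/2}}\Big),\qquad |G|\le4\sqrt{\frac\pi\sigma}+\frac{2\sqrt{2\Delta}}\sigma .
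$$

The former follows from $R-R_0=-RBR_0$, and the latter from estimating $R$ and $R_0$ separately. We use the former for $\sigma\ge\sqrt r$ and the latter for $\sigma<\sqrt r$. This gives

$$
\int_{\sigma_0}^1\sigma|G|\,d\sigma\le2\alpha\ln\frac1{4\alpha}+\Big(4+\frac{8\sqrt\pi}3\Big)r^{3/4}+2\sqrt{2r\Delta}.
$$

Third, $|\langle RZR\rangle|\le\|R^\dagger\Psi\|\,\|ZR\Psi\|$. From Eqs. (5.10) and (5.17) and $\sigma_0\ge r^{3/4}$,

$$
\begin{aligned}
\int_{\sigma_0}^1\sigma|\langle RZR\rangle|\,d\sigma&\le\sqrt\pi\Big(6r+\frac{16}3r^{7/8}\Big)+\sqrt{2\Delta}\Big(\frac94r\ln\frac1r+4\sqrt r\Big)\\
&\le7.4\,r^{3/4}+6.8\sqrt{r\Delta},
\end{aligned}
$$

where the last step uses $r\le1/256$.

The sum of these estimates is $\pi|F_{\sigma_0}|\le17r^{3/4}+10\sqrt{r\Delta}+2\alpha\ln(1/\alpha)$. Equation (5.16) becomes

$$
\Delta\le20\,r^{3/4}+9.6\sqrt{r\Delta}+2\alpha\ln(1/\alpha)+14\alpha . \tag{5.18}
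$$

Finally, $9.6\sqrt{r\Delta}\le\Delta/2+47r\le\Delta/2+12r^{3/4}$. With $\ln_+:=\max\{\ln,0\}$, we conclude that

$$
\boxed{\;\Delta\le64\,(p^2\lambda)^{3/4}+4p\epsilon\Big(8+\ln_+\frac1{p\epsilon}\Big).\;} \tag{5.19}
$$

The last term is understood to vanish at $\epsilon=0$. If $r>1/256$ or $\alpha>1/32$, the right-hand side exceeds one. Hence Eq. (5.19) holds without restriction.

### 5.5 Optimality of the exponents

We return to the original units, fix the filter, and let $\delta\to0$. For a fixed $\bar n>0$, consider all signals with mean photon number at most $\bar n$ and no photons above $2\omega_0$. On this class, $\epsilon=O(\delta)$ and $p^2\le2\bar n+1$ uniformly. Equations (5.6), (5.15), and (5.19) therefore give the upper bounds in Eq. (1.1).

For the lower bounds, note that $Ku$ is continuous and that $(Ku)(\omega_0)$ is a nonzero multiple of $\|u\|^2$. Hence $Au=iKu\ne0$ in both models.

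We first consider $D_\sigma$. Choose a fixed superposition of the vacuum and one photon in the mode $u$ which belongs to the class. Then $\epsilon/\delta$ is a positive constant. Two applications of Duhamel's formula give

$$
\langle e^{ikS}-e^{ikX}\rangle=-\iint_{\substack{k_1,k_2\ge0\\ k_1+k_2\le k}}dk_1dk_2\,\big\langle Be^{-ik_1X}\Psi,\ e^{i(k-k_1-k_2)S}Be^{ik_2X}\Psi\big\rangle .
$$

As $\delta\to0$, $e^{ikS}$ converges strongly to $e^{ikX}$. The right-hand side divided by $\delta^2$ therefore converges to a function which behaves as $-k^2(\epsilon/\delta)^2/2$ for small $k$. Fix $k>0$ at which this function is nonzero. Since $2D_\sigma\ge e^{-\sigma^2k^2/2}|\langle e^{ikS}-e^{ikX}\rangle|$, we obtain $D_\sigma\ge{\rm const}\times n_{\rm LO}^{-1}$.

For $W$ and $\Delta$, we use the loss of interference fringes noticed by Braunstein [10]. Let $\Psi_0=\psi_0\otimes|0\rangle_l$ be the vacuum, and put $T:=\|Au\|^{-1/2}\propto\delta^{-1/2}$. The vector $\tilde\Psi(k):=e^{-ikX}e^{ik^2Y/2}\Psi_0$ satisfies

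$$
(S-i\partial_k)\tilde\Psi(k)=e^{-ikX}e^{ik^2Y/2}\Big[B+\frac{k^2}2\Phi_b(A^2u)\Big]\Psi_0 .
$$

The right-hand side has norm $O(\delta+\delta^2k^2)$. Hence $\|e^{-ikS}\Psi_0-\tilde\Psi(k)\|=O(1/T)$ uniformly for $|k|\le T$. Projection onto the LO vacuum gives

$$
{}_l\langle0|e^{-ikS}\Psi_0=e^{-(k/T)^4/16}\,e^{-ikX}\psi_0+O(1/T). \tag{5.20}
$$

Let $\mu$ be a real, even, finite measure on $[-1,1]$, and define

$$
h(y):=\int e^{-isy}d\mu(s),\qquad m(y):=\int\big(e^{-s^4/16}-1\big)e^{-isy}d\mu(s).
$$

The operator $M:={}_l\langle0|h(TS)-h(TX)|0\rangle_l$ is bounded and self-adjoint. By Eq. (5.20), $M\psi_0=m(TX)\psi_0+O(1/T)$. For a constant $c>0$, we put

$$
\beta:=\|m(TX)\psi_0\|,\qquad\phi:=\frac{m(TX)\psi_0}{\beta},\qquad\psi_\pm:=\psi_0\pm\frac cT\,\phi .
$$

Then $\|\psi_\pm\|\to1$, and

$$
\langle\psi_+,M\psi_+\rangle-\langle\psi_-,M\psi_-\rangle=\frac{4c}T\big[\beta+O(1/T)\big].
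$$

If $T\beta\to\infty$, one of the two normalized states therefore satisfies, for large $T$,

$$
|\langle h(TS)-h(TX)\rangle|\ge c\beta/T . \tag{5.21}
$$

We make two choices of $\mu$. For $h(y)=\cos y$, the number $\beta$ tends to $(1-e^{-1/16})/\sqrt2$. Equations (4.2) and (5.21) give

$$
W\ge{\rm const}\times T^{-2}={\rm const}\times n_{\rm LO}^{-1/2}.
$$

If instead $\mu$ has a nonzero smooth density supported inside $(-1,1)$, then $h$ and $m$ are Schwartz functions, and $T\beta^2\to\pi^{-1/2}\int m^2dy>0$. The total variation of $h(Tx)$ is independent of $T$, so that

$$
\Delta\ge{\rm const}\times T^{-3/2}={\rm const}\times n_{\rm LO}^{-3/8}.
$$

In both cases, $\phi$ occupies only the mode $u$, with wave function proportional to $m(Tx)e^{-x^2/2}$. Its mean photon number is $O(T^2)$. The mean photon number of $\psi_\pm$ is thus $O(c^2)$, which is below $\bar n$ for small $c$. This completes the proof of Eq. (1.1).

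## 6. Summary and Discussion

We have examined the full distribution of a filtered balanced homodyne output in the two detector models of Ref. [8]. For optical signals, Eq. (3.9) shows that the power model differs from Glauber's model, in all moments up to order $2J$, only by an independent vacuum noise. Equations (5.6), (5.15), and (5.19) bound the distance of either model from the ideal measurement, and hence the distance between the models. Their exponents in the LO photon number cannot be improved.

The exponent $3/8$ is smaller than the value $1/2$ suggested by the classical Berry–Esseen theorem. Equation (5.20) explains the difference. The vacuum fluctuation $Y$ of the LO erases fringes of width $1/T\propto n_{\rm LO}^{-1/4}$, which are much wider than the one-photon step. A state of bounded mean photon number can carry a localized fringe of this width with height $T^{-1/2}$, and the area of that fringe is $T^{-3/2}$. The vacuum fluctuations of the LO can therefore change a probability at order $n_{\rm LO}^{-3/8}$, although they change the variance only at order $n_{\rm LO}^{-1}$.

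As an order-of-magnitude example, take a 100 mW LO at 1064 nm, with $\tau=0.1$ s and $\Omega/2\pi=10$ kHz. Then $n_{\rm LO}\simeq5\times10^{16}$ and $\lambda\simeq3\times10^{-9}$. With $\omega_c=\omega_0/2$, Eq. (3.9) holds beyond order $10^{10}$. For a signal with $n_b=10^6$, we have $\epsilon\simeq3\times10^{-6}$. If the electronic noise is 17 dB below the shot noise, so that $\sigma=0.1$, Eq. (5.6) gives $D_\sigma<10^{-9}$ in both models, however non-Gaussian the signal is.

Our analysis has the following limits. It treats one filter at a time, because the operators (2.3) at different times do not commute in general. It assumes a balanced beam splitter and a coherent LO. Carrier leakage from the main interferometer is included in $\epsilon$, but the bounds are informative only when this leakage is much weaker than the LO. Finally, the numerical constants and the dependence on $p$ have not been optimized, and a fixed smooth state may converge faster than the worst case.

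## Appendix A. Operator domains

The kernel (3.4) satisfies $\|Kv\|\le{\rm const}\,\|(1+\omega)v\|$ by the Schur test. It also satisfies $|\langle v,[\omega,K]v\rangle|\le(\delta/\omega_0)\max|f'|\,\langle v,\omega v\rangle$. These are the hypotheses of Nelson's commutator theorem [20] with the comparison operator $1+\omega$. Hence $K$ is essentially self-adjoint on functions of bounded support.

Let ${\cal D}$ be the span of the vectors obtained from the vacuum, tensored with any auxiliary vector, by finitely many creation operators with mode functions in the domain of $K$. Write $S=H+U$, where $H$ is the part of $B$ containing $K$. The operator $H$ is the second quantization of a self-adjoint operator and conserves the total photon number $n$. The operator $U$ changes $n$ by at most two and is bounded relative to $n+1$.

Suppose that $S^\dagger\xi=\pm i\xi$. Let $\chi_j=\chi(n/j)$, where $0\le\chi\le1$ is smooth, compactly supported, and equal to one near zero. Then $\chi_j\xi$ lies in the domain of the closure of $S$, and

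$$
S\chi_j\xi=\pm i\chi_j\xi+[U,\chi_j]\xi .
$$

The imaginary part of the inner product with $\chi_j\xi$ gives $\|\chi_j\xi\|^2\le\|\xi\|\,\|[U,\chi_j]\xi\|$. The commutators are uniformly bounded and tend strongly to zero, so $\xi=0$. Thus $S$, and likewise $B$, is essentially self-adjoint on ${\cal D}$.

For $\xi\in{\cal D}$, the exponential series gives $Be^{-ikX}\xi=e^{-ikX}(B-kY)\xi$. Its Laplace transform gives Eq. (5.2) on ${\cal D}$. If $\Psi\in{\cal D}$, then $Y\Psi\in{\cal D}$ as well, and Eq. (5.13) follows.

We also use the standard fact that a quadratic Hamiltonian with a self-adjoint one-photon part and a Hilbert–Schmidt pair part implements its classical linear flow on the field operators [21]. The linear term $X$ is included by the Trotter formula. With $O(k):=e^{ikS}Oe^{-ikS}$, this gives

$$
\Phi_l(v)(k)=\Phi_l(\cosh(kA)v)+\Phi_b(\sinh(kA)v)-\int_0^k{\rm Im}\langle u,\sinh(k'A)v\rangle\,dk', \tag{A.1}
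$$

$$
\Pi(k)\Psi=\Big[\Pi-k-\int_0^kZ(k')\,dk'\Big]\Psi . \tag{A.2}
$$

Multiplying Eq. (A.2) by $e^{-ikS}$ and taking the Laplace transform, we obtain $[\Pi,R]\Psi=iR(1+Z)R\Psi$. By Eq. (5.9), the integrals converge in the range of $\sigma$ in which we use this identity.

The bounds of Sec. 5 are thereby established for $\Psi\in{\cal D}$. Any admissible $\psi$ is a limit of such vectors in the form norm of $1+b^\dagger(1+K^2)b$. The numbers $\epsilon$ and $p$ are continuous in this norm. The distances $D_\sigma$ and $\Delta$ are continuous, and $W$ is lower semicontinuous. The bounds therefore hold for all admissible states.

## Appendix B. Norm estimates for the local-oscillator fluctuations

Here we use the original units. Gaussian vacuum moments give

$$
\|Y\Psi\|\le\lambda/\sqrt2,\qquad\|Y^2\Psi\|\le\tfrac{\sqrt3}2\lambda^2 . \tag{B.1}
$$

For $w$ in the domain of $K$, let $Q:=[l(w),B]=b(Kw)+b^\dagger(Lw^*)$. Since $Q\Psi=l(w)B\Psi$ and $B\Psi$ contains one LO photon, we have $\|Q\Psi\|\le\epsilon\|w\|$. The relation $[Q,Q^\dagger]=\|Kw\|^2-\|Lw^*\|^2$ gives $\|Q^\dagger\Psi\|\le\epsilon\|w\|+\|Kw\|$. As $\sqrt2\,\Phi_b(Aw)=i(Q^\dagger-Q)$, we obtain

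$$
\sqrt2\,\|\Phi_b(Aw)\Psi\|\le2\epsilon\|w\|+\|Kw\| . \tag{B.2}
$$

Now $BY=YB-i\Phi_b(A^2u)$. On the sector with one LO photon, $Y$ has norm at most $\sqrt{3/2}\,\lambda$. Equation (B.2) with $w=Au$ then yields

$$
\|BY\Psi\|\le\sqrt{\tfrac32}\,\lambda\epsilon+\frac{2\epsilon\lambda+\lambda^2}{\sqrt2}\le3\lambda(\epsilon+\lambda). \tag{B.3}
$$

Finally, we apply Eq. (A.1) to $\Psi$ with $v=-A(iu)$ and $k\ge0$. The map $A$ is a perturbation of $iK$ by a map of norm at most $\lambda$, so $\|e^{\pm kA}\|\le e^{\lambda k}$. The first term therefore has norm at most $\lambda e^{\lambda k}/\sqrt2$.

In the second term, $\sinh(kA)v=Aw$ with $w=\int_0^k\cosh(k'A)v\,dk'$. Here

$$
\|w\|\le\lambda ke^{\lambda k},\qquad \|Kw\|\le\|Aw\|+\lambda\|w\|\le\lambda e^{\lambda k}(1+\lambda k).
$$

By Eq. (B.2), the second term has norm at most $\lambda e^{\lambda k}[1+(2\epsilon+\lambda)k]/\sqrt2$.

In the third term, we use the fact that $e^{kA}$ preserves ${\rm Im}\langle\cdot,\cdot\rangle$. This gives

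$$
|{\rm Im}\langle u,\sinh(k'A)v\rangle|=|{\rm Im}\langle\sinh(k'A)u,v\rangle|\le\lambda^2k'e^{\lambda k'} .
$$

Adding the three terms, we obtain

$$
\|Ze^{-ikS}\Psi\|\le e^{2(\epsilon+\lambda)k}\big(\sqrt2\,\lambda+\tfrac12\lambda^2k^2\big). \tag{B.4}
$$

After rescaling, Eqs. (B.1), (B.3), and (B.4) give Eqs. (5.8) and (5.9).
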